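# Certified entropy estimation for partially accessible Markov networks: A fluctuation inequality for finite resolution and finite statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropy estimators for partially accessible Markov networks are lower bounds for exact statistics, but on a finite record they can exceed the true value. We show that any estimator built from histograms of resolved or blurred transitions and their waiting times can be converted into a bound on the entropy produced during the observed run, with a prescribed probability of error. The guarantee holds for every observation time, temporal resolution and initial distribution. It requires no knowledge of the number of hidden states, their rates or the relaxation time. For the mean entropy production rate, we prove that such a guarantee is possible only for bounds that miss most of it. Estimator and resolution may be selected from the same record. The resulting bound is also valid on average, and for long observations it reaches the best of the waiting-time estimators and the thermodynamic uncertainty relation. After a short calibration, its safety margin grows as the square root of the observation time, with an explicit coefficient. For a uniform ring and small error probabilities, this coefficient is optimal up to a factor $\sqrt2$.

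## I. INTRODUCTION

Stochastic thermodynamics assigns an entropy production to every trajectory of a Markov network [1,2]. Experiments on enzymes or molecular motors detect only a few transitions of such a network, so the entropy production has to be bounded from a partial record [3].

Several kinds of bounds are available. The thermodynamic uncertainty relation (TUR) uses the precision of a current [4,5]. Waiting times between visible transitions yield a bound if the transitions are resolved [6,7], and a weaker one if they are blurred [8,9]. Other estimators minimize the entropy production over all compatible networks [10]. Recent work shows that neither the TUR nor the waiting-time estimator dominates the other [11,12], and extends inference to detectors with dead times [13]. All these bounds refer to exact stationary statistics.

Fritz, Ertel and Seifert have examined what happens when measured histograms are used instead [14]. They describe the bin counts by a Gaussian approximation and simulate two networks. They find that finite records can overestimate the entropy production, that fine bins slow down convergence, and that summing over many bins reduces the variance. They leave open how to quantify the overestimation and how to construct estimators that remain consistent.

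Related work addresses parts of this problem. Unobserved reverse events are treated in Refs. [15,16]. Concentration inequalities control the deviation of empirical averages from their means [17–19], but we show below that a useful guarantee for the mean entropy production from one run needs prior information on the dynamics. Equilibrium can be tested without such information [20], in the spirit of classical estimates for reversible processes [21], but rejecting equilibrium does not yet say how much entropy was produced. Finally, a fluctuating coarse-grained entropy production obeys an exact relation with the microscopic one [22]. Evaluating it requires Markovian events and their exact path weights.

Here we derive a fluctuation inequality that gives any histogram-based estimator a finite-time guarantee, uniformly over all hidden networks. The construction borrows three ideas: relative-entropy bounds for convex sets of histograms [23], worst-case optimization over nearby statistics [24], and confidence bounds from nonnegative martingales [25]. The new step is an auxiliary steady state whose flows mix those of a tilted path ensemble with their time reverse. Applying the estimator to this auxiliary network removes the relaxation time from the problem.

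Section II introduces the observations and estimators. In Sec. III, we state and derive the fluctuation inequality. Section IV turns it into explicit bounds and determines their convergence. In Sec. V, we treat the networks of Ref. [14] and compare with the best possible margin. We conclude in Sec. VI.

## II. SETUP

### A. Stochastic thermodynamics

We consider a finite, connected Markov network. Each link consists of a transition $e$ from state $e^-$ to state $e^+$ and its reverse $\tilde e$, with constant rates $k_e,k_{\tilde e}>0$. Two states may share several links. With the stationary distribution $p^s$ and the flows $\pi_e=p^s_{e^-}k_e$, the mean entropy production rate is

$$
\langle\sigma\rangle=\sum_e\pi_e\ln\frac{\pi_e}{\pi_{\tilde e}}. \tag{1}
$$

Let $\gamma=(x_t)_{0\le t\le T}$ be a trajectory that makes $n_e$ jumps along $e$ and spends the time $\tau_i$ in state $i$. Given its initial state, it has the weight

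$$
W_k[\gamma]=\prod_e k_e^{\,n_e}\exp(-k_e\tau_{e^-}). \tag{2}
$$

Its total entropy production is [2]

$$
\Delta s=\ln\frac{p_0(x_0)W_k[\gamma]}{p_T(x_T)W_k[\tilde\gamma]}, \tag{3}
$$

where $\tilde\gamma$ is the reversed trajectory and $p_t$ solves the master equation. In the steady state, $\langle\Delta s\rangle=T\langle\sigma\rangle$. For any initial distribution, $\Delta s/T\to\langle\sigma\rangle$ almost surely.

### B. Finite resolution

Some links are visible and the others are hidden. Each visible transition carries a label $I$ from a finite set, and its reverse carries the reversed label $\tilde I$. The transitions are resolved if no two of them share a label, and blurred otherwise. As in Ref. [14], the observer registers all visible transitions in their true order but may know the waiting times only up to a resolution $\Delta t$.

We call $m\ge1$ consecutive visible transitions, together with their $m-1$ waiting times, a window. We divide the waiting-time axis into finitely many intervals, the last of which is unbounded. Labels and intervals then sort the windows into $K$ bins $a$. Reversing the order and the labels maps $a$ to a bin $\tilde a$.

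Let $N_a$ count the windows in bin $a$ that are completed by time $T$, including overlapping ones. The empirical and stationary histograms are

$$
\hat\rho_a=\frac{N_a}{T},\qquad \rho^s_a=\sum_{e\ \mathrm{visible}}\pi_e\,P(a|e), \tag{4}
$$

where $P(a|e)$ is the probability that a window opened by $e$ falls into $a$. By the ergodic and central limit theorems, $\hat\rho\to\rho^s$ almost surely, with fluctuations of order $T^{-1/2}$. The histograms of Ref. [14] correspond to $m=2$.

### C. Entropy estimation

The observer's prior knowledge is a class $\mathcal M$ of labeled networks. We require that $\mathcal M$ contain every connected network obtained from one of its members by changing rates, deleting links or states, and inserting hidden links. The main examples are the class of all networks and the class of all networks with resolved transitions.

An entropy estimator is any function $\Phi:[0,\infty)^K\to[0,\infty]$ with

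$$
\Phi(\rho^s)\le\langle\sigma\rangle\quad\text{for all networks in }\mathcal M. \tag{5}
$$

It need not be convex or known in closed form.

To write the familiar estimators in this way, we define

$$
D_m(\rho)=\sum_a\rho_a\ln\frac{\rho_a}{\rho_{\tilde a}},\qquad
\Phi_{\mathrm{BT}}=\frac{D_m}{m},\qquad
\Phi_{\mathrm{WTD}}=D_2-D_1 . \tag{6}
$$

In the last expression, $D_1$ is evaluated for the label rates averaged over both positions in the window, and $\Phi_{\mathrm{WTD}}=\infty$ if $D_2=\infty$. The log-sum inequality gives $\Phi_{\mathrm{WTD}}\ge0$.

The function $\Phi_{\mathrm{BT}}$ is an estimator for all networks. For $m=2$, it is the blurred-transition estimator $\Sigma^{\Delta t}$ of Refs. [8,14]. For resolved transitions, $\Phi_{\mathrm{WTD}}$ is the waiting-time estimator $\langle\sigma^{\Delta t}_{\mathrm{WTD}}\rangle$ of Refs. [6,7,14].

The TUR concerns a current with increments $q_I=-q_{\tilde I}$, mean rate $j>0$ and diffusion coefficient $\mathcal D$. Let $J_a$ be the sum of the increments of the last $m-1$ transitions in bin $a$, and $t_a$ the sum of the lower ends of its waiting-time intervals. For any $z,c,\theta>0$,

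$$
\Phi_{\mathrm{TUR}}(\rho)=\frac{4}{m\theta^2}\Big[\sum_a\rho_a\big(z(1+\theta)J_a+1-e^{z(J_a-ct_a)}\big)-(m-1)zc\Big]_+ \tag{7}
$$

is an estimator for all networks, where $[x]_+=\max(x,0)$. Its supremum over parameters, bins and $m$ is at least $\langle\sigma_{\mathrm{TUR}}\rangle=j^2/\mathcal D$. These properties of Eqs. (6) and (7) are derived in the Appendix.

## III. FINITE STATISTICS

### A. Mean versus fluctuating entropy production

We first ask which quantity one finite record can bound. Let $B$ be a function of a record of length $T$. Suppose that $\Pr(B>\langle\sigma\rangle)\le\alpha$ in the steady state of every network, or of every network with resolved transitions. Then, in each of these networks,

$$
\Pr(B>\beta\langle\sigma\rangle)\le\alpha/\beta\qquad\text{for }0<\beta<1. \tag{8}
$$

To see this, attach a new state to state 1 by a hidden link, with entry rate $\varepsilon$ and exit rate $\varepsilon\beta p_1^s/(1-\beta)$. The old states now have the stationary weights $\beta p^s_i$, and the entropy production rate becomes $\beta\langle\sigma\rangle$. Every trajectory of the old network keeps at least the fraction $\beta e^{-\varepsilon T}$ of its weight. The guarantee for the new network therefore gives $\beta e^{-\varepsilon T}\Pr(B>\beta\langle\sigma\rangle)\le\alpha$, and $\varepsilon\to0$ proves Eq. (8).

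At 95% confidence, a model-free bound on $\langle\sigma\rangle$ thus has a median quality factor $B/\langle\sigma\rangle$ of at most $0.1$, however long the record is. The cause is a trap that the run never visits. Such a trap hardly affects $\Delta s$, which we therefore take as the target.

### B. Fluctuation inequality

We compare two histograms by

$$
d(\hat\rho|\rho)=\sum_a\sup_{G\ge1/2}\big[\hat\rho_a\ln G-\rho_a(G-1)\big]\ge0. \tag{9}
$$

A summand equals the relative entropy $\hat\rho_a\ln(\hat\rho_a/\rho_a)-\hat\rho_a+\rho_a$ if $\hat\rho_a\ge\rho_a/2$, and $\rho_a/2-\hat\rho_a\ln2$ otherwise. For $0<\lambda<1/2$, we define the regularized estimator

$$
\Phi_\lambda(\hat\rho)=\inf_{\rho\ge0}\left[\frac{\Phi(\rho)}{1-2\lambda}+\frac{1-\lambda}{m\lambda}\,d(\hat\rho|\rho)\right]. \tag{10}
$$

For the estimators above, $\Phi_\lambda$ is finite even if a reversed bin is empty, so no data have to be discarded. For $\Phi_{\mathrm{BT}}$, Eq. (10) splits into convex problems in the pairs $(\rho_a,\rho_{\tilde a})$.

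The observer may inspect the record at a finite set $\mathcal T$ of positive times and stop at one of them, depending on what has been seen so far. We assign weights $w(T)>0$ with $\sum_{T\in\mathcal T}w(T)\le1$. For a fixed observation time, $w=1$.

Our main result is the following. *Let $\Phi$ be an estimator, $C$ a convex set of histograms, and $\ell$ an affine function with $\ell\le\Phi_\lambda$ on $C$. For every network in $\mathcal M$, every initial distribution and every stopping rule,*

$$
\boxed{\ \Big\langle\chi_C(\hat\rho)\,\exp\big\{\lambda\,[\,T\ell(\hat\rho)+\ln w(T)-\Delta s\,]\big\}\Big\rangle\le e^2,\ } \tag{11}
$$

*where $\chi_C$ is the indicator function of $C$.*

Consequently, with probability at least $1-\alpha$,

$$
\Delta s\ \ge\ T\ell(\hat\rho)+\ln w(T)-\frac{2+\ln(1/\alpha)}{\lambda} \tag{12}
$$

holds simultaneously at all $T\in\mathcal T$ at which $\hat\rho\in C$. This follows by stopping at the first violation, or at the last time if there is none, and applying Markov's inequality. Countable sets $\mathcal T$ follow by taking the limit. The right-hand side contains only the record and quantities chosen by the observer.

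### C. Derivation

**Tilted ensemble.** Denote the left-hand side of Eq. (11) by $Z$, and assume $Z>0$. On the stopped trajectories, define

$$
P=p_0(x_0)W_k[\gamma],\qquad P'=w(T)\,p_T(x_T)W_k[\tilde\gamma],
$$

and the probability density

$$
Q=Z^{-1}\chi_C(\hat\rho)\,P^{1-\lambda}P'^{\lambda}e^{\lambda T\ell(\hat\rho)} .
$$

We write $E$ for averages over $Q$. The exponent in Eq. (11) grows at most linearly with the number of jumps, which has all exponential moments. Hence $Z$ and the averages below are finite.

Let $\bar T=E\,T$ and $\bar\rho_a=E N_a/\bar T$. As a weighted mean of points of $C$, the histogram $\bar\rho$ lies in $C$. Since $\ell$ is affine, averaging the logarithm of the definition of $Q$ gives

$$
\ln Z=\lambda\bar T\ell(\bar\rho)+(1-\lambda)\,E\ln\frac PQ+\lambda\,E\ln\frac{P'}Q. \tag{13}
$$

We will use Jensen's inequality in the form

$$
E\ln(A/Q)\le0\quad\text{for any path weight }A\ge0\text{ of total mass at most }1. \tag{14}
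$$

**Auxiliary network.** Let $\bar\tau_i=E\tau_i$, and let $\nu$ and $\omega$ be the distributions of $x_0$ and $x_T$ under $Q$. Define

$$
f_e=(1-\lambda)En_e+\lambda En_{\tilde e},\qquad
b_{ij}=(1-\lambda)\omega_i\nu_j+\lambda\omega_j\nu_i\quad(i\ne j). \tag{15}
$$

Both quantities vanish in one direction only if they vanish in the other. We build a network $R$ as follows.

1. Delete the states with $\bar\tau_i=0$ and the links with $f_e=0$. Almost no trajectory of $Q$ uses them.
2. Give each remaining transition the rate $r_e=f_e/\bar\tau_{e^-}$. On deleted links, we set $r_e=0$.
3. Wherever $b_{ij}>0$, insert a hidden transition from $i$ to $j$ with rate $b_{ij}/\bar\tau_i$.

Every remaining state lies on a trajectory of $Q$, and every final state is joined or equal to every initial state. Hence $R$ is connected and belongs to $\mathcal M$.

The mean counts $En_e$ have the net inflow $\omega_i-\nu_i$ at state $i$. The net inflow of $f$ is therefore $(1-2\lambda)(\omega_i-\nu_i)$, which equals the net outflow $\sum_j(b_{ij}-b_{ji})$. Thus $R$ has the stationary distribution $\bar\tau_i/\bar T$, with flows $f_e/\bar T$ and $b_{ij}/\bar T$. We denote its stationary histogram by $\rho^R$.

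With $y=(1-\lambda)/\lambda$, the inserted links satisfy

$$
\sum_{i\ne j}b_{ij}\le1,\qquad \frac{b_{ij}}{b_{ji}}\le y,\qquad \sum_{i<j}|b_{ij}-b_{ji}|\le1-2\lambda. \tag{16}
$$

Applying Eq. (5) to $R$ therefore gives

$$
\bar T\,\Phi(\rho^R)\le S_f+(1-2\lambda)\ln y,\qquad S_f\equiv\sum_ef_e\ln\frac{f_e}{f_{\tilde e}}. \tag{17}
$$

**Elimination of the unknown rates.** For fixed $Q$, $p_0$ and $p_T$, the rates enter Eq. (13) through

$$
(1-\lambda)E\ln W_k[\gamma]+\lambda E\ln W_k[\tilde\gamma]=\sum_e\big(f_e\ln k_e-\bar\tau_{e^-}k_e\big).
$$

Each summand is maximal at $k_e=r_e$. Hence

$$
\ln Z\le\lambda\bar T\ell(\bar\rho)+(1-\lambda)A_++\lambda A_-, \tag{18}
$$

with

$$
A_+=E\ln\frac{p_0(x_0)W_r[\gamma]}{Q},\qquad
A_-=E\ln\frac{w(T)p_T(x_T)W_r[\tilde\gamma]}{Q}.
$$

Here $W_r$ is the weight (2) with rates $r_e$, without the inserted links.

**Backward contribution.** Let $r^\dagger_e=f_{\tilde e}/\bar\tau_{e^-}$ on the remaining links. For each fixed duration, $p_T(x_T)W_{r^\dagger}[\tilde\gamma]$ has mass at most one. The weight $w(T)p_T(x_T)W_{r^\dagger}[\tilde\gamma]$ therefore has mass at most $\sum_Tw(T)\le1$ on the stopped trajectories. Equation (14) yields

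$$
A_-\le E\ln\frac{W_r[\tilde\gamma]}{W_{r^\dagger}[\tilde\gamma]}
=\sum_eEn_{\tilde e}\ln\frac{f_e}{f_{\tilde e}}=-\frac{S_f}{1-2\lambda}. \tag{19}
$$

The exponential factors of the two weights cancel on average because $\sum_e(f_e-f_{\tilde e})=0$. The last equality uses $f_e-f_{\tilde e}=(1-2\lambda)(En_e-En_{\tilde e})$.

**Forward contribution.** Fix numbers $G_a\ge1/2$, and consider the dynamics of $R$ started with the weights $p_0$ on its states. Let $t_n$ be the time of the $n$th visible transition, with $t_0=0$. Let $G^{(n)}$ be the value of $G$ for the window that this transition opens. Define

$$
u_e=\sum_aP_R(a|e)G_a,\qquad \phi_i=\sum_{e\ \mathrm{visible},\ e^-=i}r_e(u_e-1),
$$

and

$$
Y_n(t)=H_n(t)\exp\Big(-\int_{\min(t,t_{n-1})}^{\min(t,t_n)}\phi_{x_{t'}}\,dt'\Big). \tag{20}
$$

Here $H_n(t)=1$ for $t<t_n$. For $t\ge t_n$, $H_n(t)$ is the conditional expectation of $G^{(n)}$ in $R$, given the microscopic trajectory up to $t$. In particular, $H_n(t_n)=u_e$ if the $n$th visible transition is $e$.

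On $(t_{n-1},t_n]$, the process $Y_n$ is the likelihood ratio for multiplying each visible rate $r_e$ by $u_e$. Afterwards it evolves as a conditional expectation. It is thus a positive martingale that starts at one and changes only during $(t_{n-1},t_{n+m-1}]$. These intervals are disjoint for indices that differ by a multiple of $m$. Each product

$$
M_v(t)=\prod_{n\equiv v\ (\mathrm{mod}\ m)}Y_n(t),\qquad v=1,\dots,m,
$$

is therefore a positive local martingale, with mean at most one at any bounded stopping time.

We stop $R$ according to the observer's rule or at the first use of an inserted link, whichever comes first. A trajectory that uses no inserted link has the weight

$$
W_R=W_r\exp\Big(-\sum_{i\ne j}b_{ij}\tau_i/\bar\tau_i\Big).
$$

On these trajectories, $p_0W_RM_v(T)$ has mass at most one. Equations (14) and (16) then give, for each $v$,

$$
A_+\le1-E\ln M_v(T). \tag{21}
$$

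At time $T$, at most $m-1$ windows are open but incomplete, and each has $H_n\ge1/2$. The integrals in Eq. (20) cover $[0,T]$ exactly once. Thus

$$
\sum_{v=1}^m\ln M_v(T)\ge\sum_aN_a\ln G_a-(m-1)\ln2-\sum_i\tau_i\phi_i .
$$

By Eq. (4) for $R$, the last sum has the average

$$
\sum_i\bar\tau_i\phi_i=\sum_{e\ \mathrm{visible}}f_e(u_e-1)=\bar T\sum_a\rho_a^R(G_a-1).
$$

We average Eq. (21) over $v$ and optimize the $G_a$ to obtain

$$
A_+\le1+\ln2-\frac{\bar T}{m}\,d(\bar\rho|\rho^R). \tag{22}
$$

If $R$ has no visible link, this remains true with $M_v=1$ and $\bar\rho=\rho^R=0$.

**Combination.** Inserting Eqs. (17), (19) and (22) into Eq. (18) gives

$$
\ln Z\le\lambda\bar T\left[\ell(\bar\rho)-\frac{\Phi(\rho^R)}{1-2\lambda}-\frac{1-\lambda}{m\lambda}d(\bar\rho|\rho^R)\right]+(1-\lambda)(1+\ln2)+\lambda\ln y .
$$

The square bracket is at most $\ell(\bar\rho)-\Phi_\lambda(\bar\rho)\le0$. Since $\ln y\le1+ye^{-2}$, the remaining terms are at most $(1-\lambda)(1+\ln2+e^{-2})+\lambda<2$. This proves Eq. (11).

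## IV. CERTIFIED ESTIMATORS

### A. Closed form for blurred transitions

Choose any numbers $h_a=-h_{\tilde a}$ and set $g_a=(h_a+1-e^{-h_a})/m$. The inequality $x\ln(x/x')\ge xh+x-x'e^h$ gives $\Phi_{\mathrm{BT}}(\rho)\ge\sum_ag_a\rho_a$. This variational form is also used in neural entropy estimators [26].

Define

$$
\eta=\frac{m\lambda}{(1-\lambda)(1-2\lambda)}, \tag{23}
$$

and take $\lambda$ small enough that all $\eta g_a\ge-1/2$. With $G_a=1+\eta g_a$ in Eq. (9), the terms containing $\rho$ cancel in the resulting lower bound on Eq. (10). What remains is linear in $\hat\rho$ and lies below $\Phi_\lambda$ for all histograms. At fixed $T$, Eq. (12) becomes

$$
\Delta s\ \ge\ \frac{1-\lambda}{m\lambda}\sum_aN_a\ln(1+\eta g_a)-\frac{2+\ln(1/\alpha)}{\lambda} \tag{24}
$$

with probability at least $1-\alpha$. The $h_a$ can be guessed from a model or from an earlier run. A poor guess weakens the bound but leaves it valid.

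### B. Choice of estimator and resolution

The best estimator and the best resolution depend on the unknown network and on $T$ [14]. Both can be chosen from the record itself.

Fix a countable list of estimators $\Phi^{(\kappa)}$, $\kappa=1,2,\dots$, each with its own $m$ and its own bins. With $N=\sum_aN_a$, define

$$
\hat S=\sup_{\kappa}\ \sup_{\lambda\in\{1/3,1/4,\dots\}}\left[T\Phi^{(\kappa)}_\lambda(\hat\rho)-\frac{\Lambda_{\kappa\lambda}}{\lambda}\right], \tag{25}
$$

$$
\Lambda_{\kappa\lambda}=2+\ln\left[\frac{\kappa(\kappa+1)(N+1)(N+2)}{\alpha\lambda^3}\binom{N+K-1}{K-1}\right].
$$

Restricting the suprema to finitely many values gives a smaller bound, which remains valid.

Our second result has two parts. *For every network in $\mathcal M$, every initial distribution, every $T$ and $0<\alpha\le1$,*

$$
\Pr(\hat S>\Delta s)\le\alpha,\qquad
\big\langle[\hat S-\Delta s]_+\big\rangle\le\alpha,\qquad
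\langle\hat S\rangle\le\langle\Delta s\rangle. \tag{26}
$$

*If the estimators are lower semicontinuous at $\rho^s$, then almost surely*

$$
\liminf_{T\to\infty}\hat S/T\ \ge\ \sup_\kappa\Phi^{(\kappa)}(\rho^s). \tag{27}
$$

In particular, $\langle\hat S\rangle/T\le\langle\sigma\rangle$ holds in the steady state at every finite $T$.

To prove Eq. (26), let $S_{\kappa\lambda}$ be the bracket in Eq. (25) and $X_{\kappa\lambda}=\lambda(S_{\kappa\lambda}-\Delta s)$. We apply Eq. (11) with $w=1$, with $C$ a single histogram, and with $\ell$ the constant value of $\Phi^{(\kappa)}_\lambda$ there. If this value is infinite, arbitrarily large $\ell$ shows that the histogram has probability zero.

The binomial coefficient counts the histograms with total $N$, and $\sum_{N\ge0}1/[(N+1)(N+2)]=1$. Summing over all histograms therefore gives

$$
\langle e^{X_{\kappa\lambda}}\rangle\le\frac{\alpha\lambda^3}{\kappa(\kappa+1)} .
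$$

Hence $U=\sum_{\kappa,\lambda}e^{X_{\kappa\lambda}}/\lambda$ has $\langle U\rangle\le\alpha$. From $X\le e^X-1$ and $1/\lambda\ge3$, we get $\hat S-\Delta s\le U-3$. This implies all three inequalities.

To prove Eq. (27), fix $\kappa$ and take $\lambda=1/\lceil\sqrt T\rceil$. The penalty is then $O(\sqrt T\ln T)$. Consider a sequence $T\to\infty$ along which $\Phi_\lambda(\hat\rho)$ stays bounded, and near-minimizers $\rho$ in Eq. (10). Since $\Phi\ge0$, they satisfy $d(\hat\rho|\rho)\to0$. Testing each summand of Eq. (9) with $G=1\pm\delta$ and letting $\delta\to0$ shows that $\rho\to\rho^s$. Lower semicontinuity gives $\liminf\Phi_\lambda(\hat\rho)\ge\Phi(\rho^s)$, as required.

The estimators in Eqs. (6) and (7) are lower semicontinuous at $\rho^s$ whenever every label occurs in the network. Let the list contain them for all applicable $m$, for rational $z,c,\theta$, and for nested binnings of increasing range and resolution. Relative entropies converge under such refinement, so

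$$
\liminf_{T\to\infty}\hat S/T\ \ge\ \max\big\{\Sigma,\ \langle\sigma_{\mathrm{TUR}}\rangle,\ \langle\sigma_{\mathrm{WTD}}\rangle\big\}. \tag{28}
$$

The last entry is included when the transitions are known to be resolved. If the apparatus limits $\Delta t$, the correspondingly restricted list still reaches $\Sigma^{\Delta t}$ and, for resolved transitions, $\langle\sigma^{\Delta t}_{\mathrm{WTD}}\rangle$.

### C. Size of the margin

Suppose that all $\rho^s_a>0$ and that $\Phi$ is twice continuously differentiable near $\rho^s$. Uniformly for $\hat\rho$ near $\rho^s$,

$$
\Phi_\lambda(\hat\rho)=\Phi(\hat\rho)-\frac\lambda2V(\hat\rho)+O(\lambda^2),\qquad
V(\rho)=m\sum_a\rho_a(\partial_a\Phi)^2-4\Phi. \tag{29}
$$

To derive this, write $(1-2\lambda)\Phi_\lambda=\inf_\rho[\Phi(\rho)+d(\hat\rho|\rho)/\eta]$. Only histograms with $d\le\eta[\Phi(\hat\rho)-\Phi(\rho)]$ compete with $\rho=\hat\rho$. The function $d$ is convex in $\rho$ and has a nondegenerate quadratic minimum at $\hat\rho$. Nonnegativity of $\Phi$ thus gives $\delta\equiv\rho-\hat\rho=O(\sqrt\eta)$, and its Lipschitz continuity improves this to $\delta=O(\eta)$. In this range, the objective is

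$$
\Phi(\hat\rho)+\sum_a\Big(\delta_a\partial_a\Phi+\frac{\delta_a^2}{2\eta\hat\rho_a}\Big)+O(\eta^2).
$$

Minimizing over $\delta$ yields Eq. (29).

With $\lambda$ of order $\sqrt{\ln T/T}$, Eq. (29) shows that $\hat S\ge T\Phi(\hat\rho)-O(\sqrt{T\ln T})$ for each such estimator in the list.

An independent calibration run of the much shorter length $T^{3/4}$ removes the logarithm. Let $\rho^0$ be its histogram, and let $C$ consist of the histograms within distance $T^{-1/3}$ of $\rho^0$. Let $\ell$ be the largest affine function with gradient $\nabla\Phi(\rho^0)$ that lies below $\Phi_\lambda$ on $C$. We denote the right-hand side of Eq. (12), with $w=1$, by $\hat S_{\mathrm{cal}}$. No bound is reported if the construction is undefined or if $\hat\rho\notin C$. Conditioning on the calibration run shows that the error probability is at most $\alpha$ for every $T$.

Since $\rho^0$ fluctuates on the scale $T^{-3/8}$, the set $C$ contains $\hat\rho$ and $\rho^s$ with probability tending to one. For $\lambda$ of order $T^{-1/2}$, Eq. (29) gives $\ell=\Phi_\lambda+O(T^{-2/3})$ on $C$, so the margin is $O(\sqrt T)$. If $V(\rho^s)>0$, we choose $\lambda^2=2[2+\ln(1/\alpha)]/[TV(\rho^0)]$. With probability tending to one,

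$$
\hat S_{\mathrm{cal}}=T\Phi(\hat\rho)-\sqrt{2\,[2+\ln(1/\alpha)]\,V(\rho^s)\,T}+O(T^{1/3}). \tag{30}
$$

For blurred transitions, set $h_a=\ln(\rho^s_a/\rho^s_{\tilde a})$. Then $\partial_aD_m=h_a+1-e^{-h_a}$ and $\sum_a\rho^s_ah_a(1-e^{-h_a})=2D_m$, which gives

$$
V_{\mathrm{BT}}=\frac1m\sum_a\rho^s_a\big[h_a^2+(1-e^{-h_a})^2\big]. \tag{31}
$$

For $m=2$, this coefficient stays bounded as $\Delta t\to0$. Indeed, the density of windows with given labels is a positive combination of elements $\Pi_{ij}(t)$ of the propagator without visible transitions. The reversed density is a positive combination of the elements $\Pi_{ji}(t)$. If no hidden path joins $i$ and $j$, both elements vanish. Otherwise their ratio is continuous and has finite positive limits, for $t\to0$ because the shortest paths have equal length, and for $t\to\infty$ by the Perron–Frobenius theorem. Hence $|h_a|$ is bounded uniformly over all binnings, and so are the gradients of $\Phi_{\mathrm{BT}}$ and $\Phi_{\mathrm{WTD}}$.

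The leading margin therefore does not diverge with the number of bins. A fine resolution can, however, increase the time needed to reach the regime of Eq. (30), consistent with the slower convergence observed in Ref. [14].

## V. EXAMPLES

### A. Four-state network and Michaelis–Menten scheme

In both networks of Ref. [14], the hidden links connect all states and contain no cycle with nonzero affinity. For resolved transitions, all bins then have positive rates. Moreover, $\Phi_{\mathrm{WTD}}(\rho^s)=\langle\sigma\rangle$ holds even with a single waiting-time interval, as recalled in the Appendix. One can thus work with $K=16$ and $K=36$ bins, respectively.

By Eqs. (26) and (27), the quality factor $\hat S/(T\langle\sigma\rangle)$ tends to one in probability at any nonzero driving. Its deficit is at most of order $\sqrt{\ln T/T}$, and of order $T^{-1/2}$ with calibration. At every $T$, its stationary mean is at most one, and $\hat S$ exceeds the entropy actually produced with probability at most $\alpha$. The observer does not need to know the topology for any of these statements to apply.

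### B. Uniform ring

Consider a three-state ring in its steady state, with forward rates $k_+$ and backward rates $k_-<k_+$. Only the direction of each step is visible. The step numbers $n_\pm$ are independent Poisson variables with means $k_\pm T$, and $\Delta s=(n_+-n_-)h$ with $h=\ln(k_+/k_-)$. We define

$$
F=\frac1{k_+}+\frac1{k_-},\qquad V_0=(k_+-k_-)^2F .
$$

For the uncorrected estimator, the difference

$$
TD_1(\hat\rho)-\Delta s=(n_+-n_-)\ln\frac{n_+k_-}{n_-k_+}
$$

is asymptotically normal with mean zero and variance $V_0T$. This estimator thus exceeds $\Delta s$ in half of all long runs.

A margin of order $\sqrt T$ is unavoidable. *Let $S$ be any function of the record with $\Pr(S>\Delta s)\le\alpha<1/2$ for all $k_\pm$. Then*

$$
\liminf_{T\to\infty}\frac{\operatorname{median}(\Delta s-S)}{\sqrt{V_0T}}\ge z_\alpha, \tag{32}
$$

*where $z_\alpha$ is the upper $\alpha$-quantile of the standard normal distribution.*

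For the proof, take $0<x<x'<z_\alpha$ and a second ring with rates $k'_\pm=k_\pm\mp x'/\sqrt{FT}$. It assigns the entropy production $\Delta s'=(n_+-n_-)\ln(k'_+/k'_-)$ to the same record. In the first ring, $(\Delta s-\Delta s')/\sqrt{V_0T}\to x'$ in probability. Up to a vanishing probability, the event $\Delta s-S\le x\sqrt{V_0T}$ therefore implies $S>\Delta s'$.

The latter event has probability at most $\alpha$ in the second ring. The log-likelihood ratio of the two rings is asymptotically normal, with variance $x'^2$ and means $\pm x'^2/2$. By the Neyman–Pearson lemma, the limiting probability of this event in the first ring is at most the normal distribution function at $x'-z_\alpha<0$. This is less than $1/2$, which proves Eq. (32). A calibration run of length $o(T)$ does not change the argument.

By Eq. (30), the median of $\Delta s-\hat S_{\mathrm{cal}}$ is asymptotically $\sqrt{2[2+\ln(1/\alpha)]V_{\mathrm{BT}}T}$. For $m=1$, Eq. (31) gives

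$$
\frac{V_{\mathrm{BT}}}{V_0}=1+\left[\frac{h}{2\sinh(h/2)}\right]^2\le2. \tag{33}
$$

As $\alpha\to0$, we have $z_\alpha^2\sim2\ln(1/\alpha)$. In this limit, our margin exceeds the smallest possible one by at most a factor $\sqrt2$, and the factor tends to one at strong driving. This comparison is with an observer who knows that the network is a uniform ring, whereas $\hat S_{\mathrm{cal}}$ is valid for all networks.

## VI. CONCLUSION

We have shown that every histogram-based lower bound on the mean entropy production rate implies a fluctuation inequality for the entropy produced in a single run. The inequality holds for resolved and blurred transitions at any temporal resolution and contains no property of the hidden network. It controls the probability and the mean size of an overestimation, and it yields an estimator that is a lower bound on average at every finite observation time. Both problems concerning finite statistics raised in Ref. [14] are thereby solved within its observation model. For long records, the guarantee costs a vanishing fraction of the estimate.

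The result has limits. We assume constant rates, a detector that misses no visible transition, and a model class that allows additional hidden links. The penalty in Eq. (25) can be substantial for short records with many bins, and near-optimality of the margin has been proved only for the uniform ring. Extensions to detectors with dead times [13], to periodic driving and to continuous state spaces remain open.

## APPENDIX: ESTIMATORS BASED ON WINDOWS

Let $\xi$ be the microscopic path of a window, including its opening and closing jumps. In the steady state, it occurs at the rate $\mu[\xi]=p^s_xW_k[\xi]$, where $x$ is the state before the opening jump. We write $\mu(\cdot)$ for integrals with this weight.

Each visible jump belongs to $m$ windows. Each hidden jump, and each instant between jumps, belongs to $m-1$ windows. Stationarity therefore gives

$$
\mu(\tau_i)=(m-1)p^s_i,\qquad
\mu(n_e)=\begin{cases}m\,\pi_e,&e\text{ visible},\\(m-1)\pi_e,&e\text{ hidden}.\end{cases} \tag{A1}
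$$

**Waiting-time estimators.** We follow the log-sum argument behind Refs. [6–9]. Equation (2) gives $\ln(\mu[\xi]/\mu[\tilde\xi])=\sum_en_e\ln(\pi_e/\pi_{\tilde e})$. Splitting Eq. (1) into its nonnegative visible and hidden parts, we obtain

$$
D_m(\rho^s)\le m\,\sigma_{\mathrm{vis}}+(m-1)\,\sigma_{\mathrm{hid}}\le m\langle\sigma\rangle. \tag{A2}
$$

For resolved transitions, $D_1=\sigma_{\mathrm{vis}}$, so $D_2-D_1\le\langle\sigma\rangle$. If in addition all hidden cycles have zero affinity, the log ratio for $m=2$ depends only on the two visible transitions. The first inequality in Eq. (A2) is then an equality for every binning.

**Uncertainty relation.** We adapt the argument of Refs. [5,27] to windows. Choose positive flows $\pi'_e$ with

$$
\pi'_e-\pi'_{\tilde e}=(1+\theta)(\pi_e-\pi_{\tilde e}),\qquad \pi'_e\pi'_{\tilde e}=\pi_e\pi_{\tilde e}.
$$

The rates $\pi'_e/p^s_{e^-}$ have the same stationary distribution $p^s$. The parabolic bound of Ref. [5] states that

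$$
\sum_e\epsilon_e\le\frac{\theta^2\langle\sigma\rangle}4,\qquad \epsilon_e\equiv\pi'_e\ln\frac{\pi'_e}{\pi_e}-\pi'_e+\pi_e\ge0 .
$$

By Eq. (A1), the corresponding window weight $\mu'$ satisfies

$$
\mu'\Big(\ln\frac{\mu'}{\mu}\Big)-\mu'(1)+\mu(1)=m\sum_{\mathrm{visible}}\epsilon_e+(m-1)\sum_{\mathrm{hidden}}\epsilon_e\le\frac{m\theta^2\langle\sigma\rangle}4 .
$$

Let $J$ be the current of the last $m-1$ visible transitions of a window, $t$ its duration, and $X=J-ct$. Integrating the pointwise inequality $\mu'zX\le\mu e^{zX}+\mu'\ln(\mu'/\mu)-\mu'$ gives

$$
z\big[(1+\theta)\mu(J)-(m-1)c\big]\le\mu(e^{zX}-1)+\frac{m\theta^2\langle\sigma\rangle}4. \tag{A3}
$$

Rounding $t$ down increases the right-hand side. This proves that Eq. (7) is an estimator.

As the bins are refined, the rounding error vanishes by dominated convergence. Now set $c=j$, so that $\mu(X)=0$, and choose $\theta=z\mu(X^2)/[(m-1)j]$. For $z\to0$, the bound (A3) on $\langle\sigma\rangle$ tends to

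$$
\frac{2(m-1)^2j^2}{m\,\mu(X^2)}. \tag{A4}
$$

Finally, let $\zeta$ solve the Poisson equation $\sum_{e^-=i}k_e(q_e+\zeta_{e^+}-\zeta_i)=j$, with $q_e=0$ on hidden links. Then $X$ differs by a bounded term from a martingale with jumps $q_e+\zeta_{e^+}-\zeta_{e^-}$, started just after the opening transition. By Eq. (A1), its second moment under $\mu$ is

$$
(m-1)\sum_e\pi_e(q_e+\zeta_{e^+}-\zeta_{e^-})^2=2(m-1)\mathcal D .
$$

Hence $\mu(X^2)/m\to2\mathcal D$, and Eq. (A4) tends to $j^2/\mathcal D$ as $m\to\infty$.
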